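\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\thmref}[1]{Theorem~\ref{#1}}
\newcommand{\propref}[1]{Proposition~\ref{#1}}
\newcommand{\lemref}[1]{Lemma~\ref{#1}}

\def\eps{{\varepsilon}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cR{\mathcal{R}}
\def\cF{\mathcal{F}}
\def\bu{\mathbf{u}}
\def\fn{\mathfrak{n}}
\def\fd{\mathfrak{d}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}

\begin{document}

\title{Location of the front and distribution of particles in branching Brownian motion with a long-range perturbation of the branching rate}
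\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study branching Brownian motion in $\R^d$ whose branching rate minus killing rate is $1+q(x)$, where $q$ is continuous and $|q(x)|\le C|x|^{-a}$. No symmetry, smoothness or sign condition is imposed on $q$, and the perturbation may move the front by a power of $t$. For $a>1/2$ we show that, in every direction, the front stays within a bounded distance of the surface $e^{\lambda t}\Psi(y)=t^\gamma$. Here $\Psi$ is a Green potential or the ground state of the associated Schr\"odinger operator, $\lambda$ is the larger of $2$ and the top $\lambda_0$ of its spectrum, and $\gamma=3/2$, $1/2$ or $0$ according as $\lambda_0<2$, $\lambda_0=2$ or $\lambda_0>2$. In bounded windows on this surface, the particles are asymptotically a Poisson cluster process whose random intensity we identify. The threshold $a=1/2$ is sharp: for $q(x)=c|x|^{-1/2}$ the exponent $\gamma$ depends on $c$ and takes every value in $(1,\infty)$. Such a classification was previously known for the rightmost particle in dimension one, with non-negative integrable $q$.
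\end{abstract}

\section{Introduction}

Let particles move in $\R^d$, $d\ge1$, as independent Brownian motions. A particle at $x$ splits in two at rate $\alpha(x)$ and dies at rate $\beta(x)$. The rates are continuous and non-negative, and have finite limits $\alpha_\infty>\beta_\infty$ at infinity. After a Brownian rescaling, $\alpha_\infty-\beta_\infty=1$. We assume throughout that
\begin{equation}\label{decay}
v=\alpha-\beta=1+q,\qquad |q(x)|\le C(1+|x|)^{-a}\quad\text{for some }a\in(0,1).
\end{equation}
We write $X^{(i)}_t$ for the positions of the particles alive at time $t$, and $\P_x$, $\E_x$ for the probability and expectation when there is initially one particle, at $x$. The mean density of particles $\rho_1(t,x,y)$ is the kernel of $e^{t\cL}$, where
\[
\cL=\tfrac12\Delta+v .
\]
The essential spectrum of $\cL$ in $L^2(\R^d)$ is $(-\infty,1]$. Let $\lambda_0\ge1$ be the top of the spectrum. If $\lambda_0>1$, it is a simple isolated eigenvalue with a positive eigenfunction $\psi$, $\|\psi\|_{L^2}=1$, and the martingale $W_t=e^{-\lambda_0t}\sum_i\psi(X^{(i)}_t)$ has a limit $W_\infty$.

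Fix a bounded nonempty open set $U$, and let $n^x_t(U_y)$ be the number of particles in $U_y=U+y$ at time $t$. Let $Q(x)$ be the probability that the population survives forever. For a fixed $c\in(0,Q(x))$, the occupied region is $A^x_t=\{y:\P(n^x_t(U_y)>0)>c\}$, and its boundary is the front. The two basic problems are to find the front up to a bounded error, and to describe the particles near it.

Both problems are well understood for constant rates. In $d=1$, Bramson \cite{Bram} found the front at $\sqrt2\,t-\frac3{2\sqrt2}\ln t$. Lalley and Sellke \cite{LS87} expressed the limit law of the maximum through the derivative martingale, and the extremal particles form a randomly shifted decorated Poisson process \cite{ABBS,ABK}. In $\R^d$ the front is at distance $\sqrt2\,t-\frac{d+2}{2\sqrt2}\ln t$ from the origin \cite{Gar,RRR}; see \cite{SBM,BKLMZ} for the derivative martingale and the extremal process. At the other extreme are rates that vanish at infinity \cite{LS88,NS}. For compactly supported rates, Hebbar and Koralov \cite{HK} showed that the number of particles in a bounded window at the front is asymptotically mixed Poisson, with intensity proportional to $W_\infty$. In that case the front is the surface where $e^{\lambda_0t}\psi(y)$ is of order one, and no correction of Bramson's type appears.

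Media satisfying (\ref{decay}) lie between these two cases. For $d=1$, $\beta=0$ and integrable $q\ge0$, Lalley and Sellke \cite{LS89} found the median and the limit law of the rightmost particle, and discovered that the cases $\lambda_0<2$, $\lambda_0=2$ and $\lambda_0>2$ are different. Ducrot \cite{Duc} studied the Fisher--KPP equation in asymptotically homogeneous media in $\R^d$, and showed that slow convergence of the medium can add a further logarithmic delay. In these works the perturbation $q$, when it does not change the speed, moves the front by at most a multiple of $\ln t$. Limit theorems for other spatially inhomogeneous rates with a positive background are scarce. We mention \cite{LTZ} on the maximum in periodic media and \cite{HH} on the extremal process for a step function, both in $d=1$.

In the present paper, we solve both problems in every dimension for all perturbations with $a>1/2$, and for all $a>0$ if $\lambda_0>2$. Such a perturbation can displace the front by $t^{1-a}$, in a way that depends on the direction. \thmref{location} shows that the entire displacement is captured by one solution $\Psi$ of a linear elliptic equation, and that the remaining logarithmic correction is universal. \thmref{mainresult} gives the limit of the point process of particles near the front. \thmref{sharp} shows that universality ends exactly at $a=1/2$.

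Here is the reason for the threshold when $\lambda_0<2$. The quantity $S=2r+\ln\Psi(z)$ is roughly the logarithm of the mean number of particles near $z$ at time $r$. Along the ancestral line of a particle at the front, $S$ must stay positive, and it behaves like a Brownian motion with drift close to $2q$. By time $r$ the drift has contributed $O(r^{1-a})$, which is invisible on the diffusive scale when $a>1/2$. The cost of staying positive and returning to zero is then the usual $t^{-3/2}$. If $\lambda_0=2$, the line can wait near the origin for a time of order $\sqrt t$ at no cost, and the exponent drops to $1/2$. If $\lambda_0>2$, it waits for a time of order $t$, as in \cite{HK}, and the constraint disappears.

The approach of \cite{HK} rests on precise asymptotics of $\rho_1$, which are not available under (\ref{decay}). We do not even have an asymptotic formula for $\Psi$. Instead, we prove that $\ln\Psi$ satisfies the eikonal equation pointwise up to a small error, and that the gradients of $\ln\Psi$ and of the logarithm of the Green function with a distant pole are nearly opposite on average. We then compare the solution of the Fisher--KPP equation with an explicit function, in an $L^1$ norm weighted by explicit supersolutions of the adjoint equation. Several ingredients are borrowed. Linearization with a moving Dirichlet boundary and the use of self-similar variables come from \cite{Bram,HNRR,NRR}, and the moment identity in Section~\ref{hom} is close to \cite{BBD}. Conditioning on the early history is due to \cite{LS87}, and the construction of the limit from a Poisson initial state follows \cite{ABK,Kab}. The doubling argument in Section~\ref{secpsi} is in the spirit of comparison with cones \cite{CEG}. Square root boundaries go back to \cite{Bre}, and a threshold $1/2$ also occurs for time-dependent perturbations \cite{BH}.

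The results are stated and discussed in Section~\ref{mainres}. Section~\ref{eqs} contains the nonlinear equation and the estimates on $\Psi$ and the Green function. The asymptotics of the solution is found in Section~\ref{asympt}, and the proofs are completed in Section~\ref{proofmain}.

\section{Main results}\label{mainres}

We write $\dot y=y/|y|$, $\xi_\pm=\max(\pm\xi,0)$, and $\chi_U$ for the indicator of $U$. The natural filtration is $(\cF_t)$. Put
\[
\lambda=\max(\lambda_0,2),\qquad \mu=\sqrt{2(\lambda-1)} .
\]
If $\lambda_0<2$, let $G(x,y)$ be the kernel of $(2-\cL)^{-1}$. Define $\Psi$ and $\gamma$ as follows:
\[
\begin{array}{lll}
\lambda_0<2:\quad& \Psi(y)=\int G(y,z)e^{-|z|^2}dz,\quad&\gamma=3/2;\\[2pt]
\lambda_0=2:& \Psi=\psi,&\gamma=1/2;\\[2pt]
\lambda_0>2:& \Psi=\psi,&\gamma=0 .
\end{array}
\]
Let
\[
\ell=-\ln\Psi,\qquad \kappa(t,y)=t^{-\gamma}e^{\lambda t}\Psi(y).
\]
By \propref{eikonal} below, $\ell(y)=\mu|y|+O(|y|^{1-a})$ and $\nabla\ell(y)-\mu\dot y\to0$ as $|y|\to\infty$. Thus distant level sets of $\ell$ are graphs over the unit sphere, and a bounded change of the level moves them by a bounded distance.

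The limiting point process is defined in terms of the homogeneous medium. Let $u_0:\R^d\to[0,1]$ be measurable with compact support, and let $u^0$ solve
\begin{equation}\label{homeq}
\partial_su^0=\tfrac12\Delta u^0+u^0-\alpha_\infty(u^0)^2,\qquad u^0(0,\cdot)=u_0 .
\end{equation}
For a unit vector $\bu$, put $\xi^0(s,w)=-\mu\langle w,\bu\rangle-\lambda s$, and let
\[
J_s=\pi^{-1/2}\xi^0_+e^{\xi^0}\ \text{ if }\lambda=2,\qquad J_s=e^{\xi^0}\ \text{ if }\lambda>2 .
\]

\begin{proposition}\label{functional}
The limit $\Lambda_\bu(u_0)=\lim_{T\to\infty}\int u^0(T,w)J_T(w)\,dw$ exists and is finite. It is positive unless $u_0=0$ almost everywhere. For each ball $B$, $\Lambda_\bu(\eps\chi_B)\to0$ as $\eps\to0$.
\end{proposition}

Start the homogeneous process from a Poisson configuration with intensity $cJ_T$, and run it for time $T$. By \propref{functional} and the continuity theorem for Laplace functionals \cite{Kal}, the result converges in distribution as $T\to\infty$. The limit $\Pi_\bu(c)$ is an infinitely divisible, that is, a Poisson cluster process, and
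\[
\E\exp\Big\{-\int f\,d\Pi_\bu(c)\Big\}=\exp\{-c\,\Lambda_\bu(1-e^{-f})\},\qquad 0\le f\in C_c(\R^d).
\]

Next we define the random intensity. If $\lambda_0<2$, the functions $G(\cdot,y)/\Psi(y)$ have locally uniform limits along subsequences as $|y|\to\infty$, by Harnack's inequality. Let $h$ be any such limit; it is a positive solution of $\cL h=2h$. Put
\begin{equation}\label{defXi}
\Xi_r(z)=\begin{cases}(2r-\ell(z))_+\,e^{-2r}h(z),&\lambda_0<2,\\ e^{-\lambda_0r}\psi(z),&\lambda_0\ge2,\end{cases}
\qquad Z_r=\sum_i\Xi_r(X^{(i)}_r).
\end{equation}
Thus $Z_r$ is an analogue of the derivative martingale if $\lambda_0<2$, and $Z_r=W_r$ otherwise.

\begin{proposition}\label{martingale}
Suppose that $a>1/2$ or $\lambda_0>2$. Then $Z_r$ converges in $\P_x$-probability to a finite limit $Z$. Almost surely, $Z>0$ if and only if the population survives.
\end{proposition}

\begin{theorem}\label{location}
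Suppose that $a>1/2$ or $\lambda_0>2$. Let $x\in\R^d$, $t_n\to\infty$, and let $y_n\in\R^d$ be arbitrary. Then $\P(n^x_{t_n}(U_{y_n})>0)$ tends to zero if and only if $\kappa(t_n,y_n)\to0$, and tends to $Q(x)$ if and only if $\kappa(t_n,y_n)\to\infty$. Consequently, there is $C$ such that, for all large $t$,
\[
\{y:\ell(y)\le\lambda t-\gamma\ln t-C\}\subset A^x_t\subset\{y:\ell(y)\le\lambda t-\gamma\ln t+C\}.
\]
\end{theorem}

\begin{theorem}\label{mainresult}
Suppose that $a>1/2$ or $\lambda_0>2$. Let $t_n\to\infty$, $\dot y_n\to\bu$ and $\kappa(t_n,y_n)\to\kappa\in(0,\infty)$. If $\lambda_0<2$, suppose also that $G(\cdot,y_n)/\Psi(y_n)\to h$. Then, for each measurable $u_0:\R^d\to[0,1]$ with compact support and each bounded $\cF_\infty$-measurable $Y$,
\begin{equation}\label{mainform}
\lim_{n\to\infty}\E_x\Big[Y\prod_i\big(1-u_0(X^{(i)}_{t_n}-y_n)\big)\Big]=\E_x\big[Ye^{-\kappa\Lambda_\bu(u_0)Z}\big].
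\end{equation}
In particular, the point process $\sum_i\delta_{X^{(i)}_{t_n}-y_n}$ converges in distribution in the vague topology, jointly with $Z$, to a process that has the law of $\Pi_\bu(\kappa Z)$ conditionally on $Z$.
\end{theorem}

For $c_0\in\R$, let $\nu(c_0)$ be the principal Dirichlet eigenvalue of the Ornstein--Uhlenbeck operator $-\frac{d^2}{dx^2}+\frac x2\frac d{dx}$ on the half-line $(-2^{7/4}c_0,\infty)$, in $L^2(e^{-x^2/4}dx)$. The function $\nu$ is continuous and strictly decreasing from $\infty$ to $0$, and $\nu(0)=1/2$.

\begin{theorem}\label{sharp}
Suppose that $v$ is radial, $\lambda_0<2$, and $q(x)=c_0|x|^{-1/2}$ for all large $|x|$. Then the conclusions of \thmref{location} hold with $\gamma=1+\nu(c_0)$. In particular, they are false with $\gamma=3/2$ whenever $c_0\ne0$.
\end{theorem}

Every $c_0$ can occur here, since $\lambda_0<2$ whenever $\sup q<1$.

\begin{remark}[Interpretation]
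(a) The law of $\Pi_\bu(c)$ depends on the medium only through $\alpha_\infty$ and $\lambda$. The rest of the dependence on $q$ is contained in $\Psi$ and $Z$. For $d=1$, $\beta_\infty=0$ and $\lambda=2$, the process $\Pi_\bu(c)$ is the limit of the auxiliary process of \cite{ABK}, and so is the usual decorated Poisson process.

(b) Taking $u_0=\chi_U$ in (\ref{mainform}) gives $\lim_n\P(n^x_{t_n}(U_{y_n})=0)=\E_x\exp\{-\kappa\Lambda_\bu(\chi_U)Z\}$.

(c) The convergence of $\dot y_n$ and of $G(\cdot,y_n)/\Psi(y_n)$ can always be arranged by passing to a subsequence, so \thmref{mainresult} describes all the limits at the front. For constant rates, $h$ is a multiple of $e^{\sqrt2\langle\cdot,\bu\rangle}$, and $Z_r$ is a variant of the directional derivative martingale of \cite{SBM}. For general $q$ we do not claim that $\bu$ determines $h$.
\end{remark}

\begin{remark}[Radial media]
If $v$ is radial and $a>1/2$, the asymptotic integration theorem of Hartman and Wintner \cite{HW} gives $\ell(y)=\mu|y|+\frac{d-1}2\ln|y|-\mu^{-1}\int_0^{|y|}q(\rho)\,d\rho+O(1)$. The front is then at distance
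\[
\frac\lambda\mu\,t+\frac1{\mu^2}\int_0^{\lambda t/\mu}q(\rho)\,d\rho-\frac{d-1+2\gamma}{2\mu}\ln t+O(1)
\]
from the origin. The numerator $d-1+2\gamma$ equals $d+2$, $d$ or $d-1$. The first value is G\"artner's \cite{Gar}, and the last is the one found in \cite{HK}.
\end{remark}

\begin{remark}[What is not covered]
We say nothing about $a<1/2$ when $\lambda_0\le2$, and at $a=1/2$ we only locate the front in the setting of \thmref{sharp}. Unlike \cite{HK}, we do not prove convergence of moments. The integrable perturbations of \cite{LS89} need not decay pointwise, so not all of them satisfy (\ref{decay}).
\end{remark}

\section{The nonlinear equation and the Green function}\label{eqs}

The coefficients are only continuous, so equations are understood almost everywhere, for functions whose relevant derivatives are locally in every $L^p$, $p<\infty$. The maximum principle and Harnack's inequality apply to such solutions. We fix a smooth non-decreasing function $\vartheta$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$.

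\subsection{The nonlinear equation}

For initial data with values in $[0,1]$, the unique bounded solution of
\begin{equation}\label{kpp}
\partial_su=\cL u-\alpha u^2
\end{equation}
is given by McKean's formula \cite{McK}: $u(s,z)=1-\E_z\prod_i(1-u(0,X^{(i)}_s))$. All solutions of (\ref{kpp}) below take values in $[0,1]$. The first lemma is of a standard type (cf.\ \cite{BHR}).

\begin{lemma}\label{hair}
The function $Q$ is a positive stationary solution of (\ref{kpp}). Every nonzero solution converges to $Q$ locally uniformly as $s\to\infty$.
\end{lemma}
\proof
Let $\varphi$ be the principal Dirichlet eigenfunction of $-\frac12\Delta$ in a ball centered at the origin, so large that the eigenvalue is below $1/4$. Normalize it by $\varphi(0)=1$ and extend it by zero. There is $\eps_0>0$ such that $\eps\varphi(\cdot-x)$ is a stationary subsolution for all $\eps\le\eps_0$ and all large $|x|$. The solution starting from it increases to a positive stationary solution $V$. Increasing $\eps$ until $\eps\varphi(\cdot-x)$ touches $V$, and using the strong maximum principle, we see that $V(x)\ge\eps_0$ for all large $|x|$. Hence $\inf V>0$.

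The product $\prod_i(1-V(X^{(i)}_s))$ is a bounded martingale, and each branching multiplies it by at most $1-\inf V$. On the event of survival there are infinitely many branchings, since the integral of $\alpha$ along a Brownian path diverges. So the limit of the martingale is the indicator of extinction, and $V=Q$. A nonzero solution exceeds one of the subsolutions above at time $1$, and it is at most the probability of survival up to time $s$. This proves the convergence.
\qed

\begin{lemma}\label{pairing}
Let $u$ solve (\ref{kpp}), let $\bar u\ge0$, and put $\cR=\partial_s\bar u-\cL\bar u+\alpha\bar u^2$. Let $\phi\ge0$ have compact support in $[s',s'']\times\R^d$ and satisfy $\partial_s\phi+\cL\phi\le\sigma$. Then
\[
\int|u-\bar u|\phi\,dz\Big|_{s=s''}\le\int|u-\bar u|\phi\,dz\Big|_{s=s'}+\int_{s'}^{s''}\!\!\int\big(|u-\bar u|\sigma+|\cR|\phi\big)\,dz\,ds .
\]
\end{lemma}
\proof
Since $u^2-\bar u^2$ has the sign of $u-\bar u$, Kato's inequality gives $\partial_s|u-\bar u|\le\cL|u-\bar u|+|\cR|$ in the sense of distributions. Multiply by $\phi$ and integrate.
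\qed

\subsection{The function $\Psi$}\label{secpsi}

Put $k(x)=e^{-|x|^2}/\Psi(x)$ if $\lambda_0<2$, and $k=0$ otherwise. Then
\begin{equation}\label{eqPsi}
\cL\Psi=(\lambda-k)\Psi,\qquad\text{that is,}\qquad \tfrac12\Delta\Psi=\big(\tfrac12\mu^2-q-k\big)\Psi .
\end{equation}
We begin with a local statement, in which $a\in(0,1)$ may be any number.

\begin{lemma}\label{local}
Let $0<b<a$. Let $\varphi>0$ solve $\frac12\Delta\varphi=(\frac12\mu^2+V)\varphi$ in the ball $B_R(x)$, where $|V|\le C_0R^{-a}$ and $R$ is large. Put $\eps=R^{-b}$.

(a) For $\rho\le R/2$, the mean of $\varphi/\varphi(x)$ over $\partial B_\rho(x)$ equals $(1+\rho)^{\frac{1-d}2}e^{\mu\rho+O(1+R^{-a}\rho)}$.

(b) There is a measure $\fn$ on $\{|w|\le R/4\}$, of mass $1+O(R^{-1})$, such that
\[
\nabla\ln\varphi(x)=\mu\int\dot w\,\fn(dw)+O(\eps\ln R),\qquad \int\frac{\fn(dw)}{\max(1,|w|)}=O(\eps\ln R),
\]
and the density of $\fn$ is at most $Ce^{-\mu|w|}\varphi(x+w)/\varphi(x)$ for $|w|\ge1$. In particular, $|\nabla\ln\varphi(x)|\le\mu+C\eps\ln R$.
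\end{lemma}
\proof
(a) The mean $M(\rho)$ solves $M''+\frac{d-1}\rho M'=(\mu^2+O(R^{-a}))M$, with $M(0)=1$ and $M'(0)=0$. By Sturm comparison, it lies between the solutions with constant coefficients $(\mu\pm CR^{-a})^2$. These are modified Bessel functions with the stated asymptotics.

(b) Let $g(|w|)$ be the decaying fundamental solution of $\frac12((\mu+\eps)^2-\Delta)$. Then $g(\rho)\asymp\rho^{\frac{1-d}2}e^{-(\mu+\eps)\rho}$ for $\rho\ge1$, and $-g'/g=\mu+\eps+O(1/\rho)$. We have $\frac12((\mu+\eps)^2-\Delta)\varphi=\tilde V\varphi$ with $\tilde V=\mu\eps(1+o(1))>0$. Put
\[
\fn(dw)=g(|w|)\,\tilde V(x+w)\,\frac{\varphi(x+w)}{\varphi(x)}\,dw,\qquad|w|\le R/4 .
\]
By (a), $\rho^{d-1}g(\rho)M(\rho)\le Ce^{-\eps\rho/2}$ for $1\le\rho\le R/2$. Multiply $\varphi$ by a cutoff equal to $1$ on $B_{R/4}(x)$ and supported in $B_{R/2}(x)$, and represent the product by convolution with $g$. Since $|\nabla\varphi|\le C\varphi$ by Harnack's inequality and interior estimates, the annulus contributes at most $CRe^{-\eps R/8}\varphi(x)$ to both $\varphi(x)$ and $\nabla\varphi(x)$. Hence $\fn$ has mass $1+O(R^{-1})$, and
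\[
\nabla\ln\varphi(x)=\int\dot w\,\frac{-g'(|w|)}{g(|w|)}\,\fn(dw)+O(R^{-1}).
\]
The ball $|w|\le1$ contributes $O(\eps)$ to this integral and to the mass of $\fn$. Outside it, the density of $|w|$ under $\fn$ is at most $C\eps e^{-\eps\rho/2}$. The claims follow.
\qed

\begin{proposition}\label{eikonal}
(a) We have $\ell(x)=\mu|x|+O(1+|x|^{1-a})$ and $0\le k\le C\Psi$. The functions $\nabla\ell$ and $\Delta\ell$ are bounded.

(b) For each $b<a$ and all large $|x|$,
\[
\mu-C|x|^{-b}\le\langle\nabla\ell(x),\dot x\rangle\le|\nabla\ell(x)|\le\mu+C|x|^{-b}.
\]

(c) For $s\ge1$, $\rho_1(s,x,z)\le Ce^{\lambda s}\Psi(z)/\Psi(x)$.
\end{proposition}
\proof
(a) Let $\varphi_\pm=\exp(-\mu|x|\pm C_1|x|^{1-a})$ with $C_1$ large. A direct computation gives $\pm(\lambda-\cL)\varphi_\pm\ge|x|^{-a}\varphi_\pm$ outside a large ball. There $\lambda>v$, and $\Psi\to0$ at infinity, being an $L^2$ solution. The maximum principle gives $c\varphi_-\le\Psi\le C\varphi_+$. The bound on $k$ follows, and the bounds on the derivatives follow from (\ref{eqPsi}), Harnack's inequality and interior estimates.

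(b) Since $b<a$ is arbitrary, we may lose powers of $\ln|x|$. Let $R=|x|/2$ and $\eps=R^{-b}$. \lemref{local} applies to $\Psi$ at every point of $B_{R/2}(x)$. This gives the upper bound, and shows that
\[
I(w)=\ell(x)-\ell(x+w)\le(\mu+\eps')|w|\quad\text{for }|w|\le R/2,\qquad\text{where }\eps'=C\eps\ln R .
\]
Let $\fd(w)=(\mu+\eps')|w|-I(w)\ge0$. We claim that, for $1\le|w|\le R/4$,
\begin{equation}\label{angle}
|\dot w+\dot x|^2\le C\sigma\ln^2R,\qquad\text{where }\sigma=\eps'+\frac{\fd(w)+\ln R}{|w|}.
\end{equation}
We may assume that $\sigma$ is small. Put $\rho=|w|$ and $w_0=w$, and choose $J$ with $R/4<2^J\rho\le R/2$. A maximum is at least a mean. So by \lemref{local}(a), for $j<J$ we can successively choose $w_{j+1}$ with $|w_{j+1}-w_j|=2^j\rho$ and
\[
I(w_{j+1})-I(w_j)\ge\mu2^j\rho-C(\ln R+R^{-a}2^j\rho).
\]
Then $|w_j|\le2^j\rho$ and $I(w_j)\ge(\mu-C\sigma)2^j\rho$. The upper bound on $I$ now gives $|w_j|\ge(1-C\sigma)2^j\rho$. By the parallelogram law,
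\[
|w_{j+1}-2w_j|^2=2|w_j|^2+2|w_{j+1}-w_j|^2-|w_{j+1}|^2\le C\sigma4^j\rho^2 .
\]
Thus the vectors $e_j=w_j/(2^j\rho)$ satisfy $|e_{j+1}-e_j|\le C\sqrt\sigma$. By (a), $I(w_J)\le-\mu\langle\dot x,w_J\rangle+CR^{1-a}$. Hence $-\langle\dot x,e_J\rangle\ge1-C\sigma$, and $|e_J+\dot x|^2\le C\sigma$ because $|e_J|\le1$. Since $e_0=\dot w$ and $J\le C\ln R$, this proves (\ref{angle}).

Let $\fn$ be the measure from \lemref{local}(b). Its density is at most $Ce^{\eps'|w|-\fd(w)}$ for $|w|\ge1$. So the set where $|w|\ge1$ and $\fd(w)\ge\eps'|w|+(d+1)\ln R$ has measure $O(R^{-1})$. Using (\ref{angle}) on the rest of $\{|w|\ge1\}$, we get $\int|\dot w+\dot x|^2\fn(dw)\le C\eps\ln^4R$. Since $|\dot w+\dot x|^2=2+2\langle\dot w,\dot x\rangle$, \lemref{local}(b) gives $\langle\nabla\ell(x),\dot x\rangle=\mu+O(\eps\ln^4R)$.

(c) As $\ell$ is Lipschitz, $\rho_1(1,x,z')\le Ce^{-|x-z'|^2/2}\le C\Psi(z')/\Psi(x)$. Now use the semigroup property, the symmetry of $\rho_1$, and the inequality $e^{(s-1)\cL}\Psi\le e^{\lambda(s-1)}\Psi$.
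\qed

\subsection{The Green function}

In this subsection $\lambda=2$. Let $k_*=0$ if $\lambda_0<2$, and $k_*(z)=(1-|z|)_+$ if $\lambda_0=2$. In both cases the top of the spectrum of $\cL-k_*$ is below $2$. Let $G$ be the kernel of $(2+k_*-\cL)^{-1}$, which agrees with the earlier notation. For large $|y|$, put
\[
P(z)=\frac{\Psi(z)G(z,y)}{\Psi(y)},\qquad D=1-\tfrac12|\nabla\ell|^2,\qquad E(z)=2-\langle\nabla\ell(z),\nabla_z\ln G(z,y)\rangle,
\]
and $\cE=|E|+|D|+|q|+k$. By \propref{eikonal},
\begin{equation}\label{errors}
|D(z)|+|q(z)|+k(z)\le C(1+|z|)^{-b}\qquad\text{for each }b<a .
\end{equation}
Let $\cM=\frac12\Delta-\langle\nabla\ell,\nabla\rangle$. Then (\ref{eqPsi}) gives
\begin{equation}\label{Ml}
\cL(\Psi g)=\Psi\big((2-k)g+\cM g\big),\qquad \tfrac12\Delta\ell=q+k-D,\qquad \cM\ell=-2+D+q+k .
\end{equation}

\begin{lemma}\label{green}
The following hold with constants independent of $y$, for all large $|y|$.

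(a) For all $j$, $\int_{\{j\le\ell\le j+1\}}P\,dz\le C$. This integral is at least $c>0$ if $j_0\le j\le\ell(y)-1$. Moreover, $P+\cE\le C$ for $|z-y|\ge1$.

(b) For each $b<a$ there is $L_0$ such that, for $L\ge1$,
\[
\int P\,\cE\,dz\le CL^{1-b},\quad\text{the integral being over }\{\ell\le\ell(y)-L_0,\ \min(\ell,\ell(y)-\ell)\le L\}.
\]

(c) For $|w|\ge1$, $G(y+w,y)\le Ce^{-c|w|}$. For $w\ne0$, $G(y+w,y)\to G^0(w)$ as $|y|\to\infty$, where $G^0$ is the decaying fundamental solution of $1-\frac12\Delta$.
\end{lemma}
\proof
(a) Let $g$ be a smooth function of $\ell$, bounded with its first two derivatives. By (\ref{Ml}) and the definition of $G$,
\begin{equation}\label{Pid}
\int P\,\big((k+k_*)g-\cM g\big)\,dz=g(y).
\end{equation}
Taking $g=1$ and using Harnack's inequality, we see that $P$ is bounded on each fixed compact set. Next take $g=\Theta(\ell-j)$, where $\Theta(x)=(1+e^{-x/2})^{-1}$, so that $|\Theta''|\le\Theta'/2$. Then
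\[
-\cM g=(2-D-q-k)\Theta'-(1-D)\Theta''\ge\Theta'
\]
outside a fixed compact set, and $\cM g$ is bounded. So (\ref{Pid}) gives $\int P\,\Theta'(\ell-j)\,dz\le C$, which is the upper bound. For the lower bound take $g=\vartheta(\ell-j)$. Then $g(y)=1$ and $\int P(k+k_*)g\,dz\le Ce^{-j}$, while $\cM g$ is bounded and supported in $\{j\le\ell\le j+1\}$. The pointwise bounds follow from Harnack's inequality and interior estimates.

(b) By (a) and summation over dyadic scales, it suffices to treat the set where $L\le\min(\ell,\ell(y)-\ell)\le2L$, for large $L$. Let $g\ge0$ be a function of $\ell$ that equals $1$ on this set, vanishes unless $L/2\le\min(\ell,\ell(y)-\ell)\le3L$, and has first and second derivatives of order $1/L$. Then $|\Delta g|\le C/L$, and $\int P\,dz\le CL$ over the support of $g$. On this support $|z|\ge cL$ and $|z-y|\ge cL$. So \lemref{local} applies to $G(\cdot,y)$ and to $\Psi$, and it gives the one-sided bound $E\ge-CL^{-b}$. On the other hand, the equations for $\Psi$ and $G$ give, away from $y$,
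\[
\tfrac12\Delta P=(E-2q-k+k_*)P .
\]
Multiplying by $g$ and integrating by parts, we find $|\int PEg\,dz|\le CL^{1-b}$. Together with $|E|\le E+CL^{-b}$ and (\ref{errors}), this proves (b).

(c) The heat kernel of $\cL-k_*$ is at most $e^{Cs}$ times the Gaussian kernel. For $s\ge1$ it is also at most $Ce^{\lambda's}$ with some $\lambda'<2$. Multiply by $e^{-2s}$ and integrate, splitting the integral at $s=c|w|$; this gives the bound. The limit follows from the Feynman--Kac formula and dominated convergence.
\qed

\section{Asymptotics of the solution}\label{asympt}

Throughout this section, $u_0$ is fixed and not almost everywhere zero. We consider a sequence $(t,y)=(t_n,y_n)$ as in \thmref{mainresult} and suppress the index $n$. Constants do not depend on $n$, which is always large. Let $u$ solve (\ref{kpp}) with $u(0,z)=u_0(z-y)$, and write $\Lambda=\Lambda_\bu(u_0)$. Put
\[
\xi(s,z)=\ell(y)-\ell(z)-\lambda s,\qquad S(r,z)=\lambda r-\ell(z),\qquad m=\lambda t-\ell(y).
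\]
Then $S(t-s,z)=\xi(s,z)+m$ and $m=\gamma\ln t+\ln\kappa+o(1)$. We have $u(s,\cdot)\le e^{s\cL}u(0,\cdot)$. Therefore \propref{eikonal} and the Gaussian bound on $\rho_1$ give, for $s\ge1$ and a large constant $N_0$,
\begin{equation}\label{crude}
u\le Ce^{-\xi},\qquad\text{and}\qquad ue^{\xi}\le Ce^{-|z-y|}\ \text{ if }|z-y|\ge N_0s .
\end{equation}
For fixed $T$ and $w$, we have $u(T,y+w)\to u^0(T,w)$, and $\xi(T,y+w)\to\xi^0(T,w)$ by \propref{eikonal}(b). Finally, let
\[
H(s,\xi)=\vartheta(\xi)\,\xi\,s^{-3/2}e^{-\xi^2/4s}.
\]
This function solves $H_s=H_{\xi\xi}$ outside $0\le\xi\le1$.

\subsection{The homogeneous medium}\label{hom}

\begin{lemma}\label{match}
\propref{functional} holds. Moreover, if $\lambda=2$, then for every $K>0$,
\[
\lim_{T\to\infty}\int\big|u^0(T,w)-\Lambda e^{2T}G^0(w)H(T,\xi^0)\big|\,e^{\xi^0}(\xi^0+K\ln T)_+\,dw=0 .
\]
\end{lemma}
\proof
In this proof we write $\xi$ for $\xi^0$. Let $u_0\le\eps\chi_B$, where $B$ is a fixed ball and $\eps\le1$. Put $\varrho=u^0e^\xi$ and $\sigma=\alpha_\infty u^0\varrho$. Since $e^{-\xi}$ solves the linearization of (\ref{homeq}), we have $u^0\le\min(1,C\eps e^{-\xi})$.

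Suppose first that $\lambda>2$. Then $\frac d{ds}\int\varrho\,dw=-\int\sigma\,dw$, so the limit exists and is at most $C\eps$. For small $\varsigma>0$,
\[
\int\sigma\,dw\le C\eps^\varsigma\int u^0e^{(1-\varsigma)\xi}dw\le C\eps^{1+\varsigma}\exp\big\{s\big(1+\tfrac12(1-\varsigma)^2\mu^2-(1-\varsigma)\lambda\big)\big\}.
\]
The coefficient of $s$ vanishes at $\varsigma=0$ and has derivative $2-\lambda<0$ there. Hence $\Lambda_\bu(\eps\chi_B)\ge c\eps-C\eps^{1+\varsigma}>0$ for small $\eps$. Any nonzero $u^0$ exceeds some $\eps\chi_B$ at time $1$, so $\Lambda>0$ by comparison.

Now let $\lambda=2$. Use the coordinates $\xi$ and $w_\perp$, the component of $w$ orthogonal to $\bu$ (absent if $d=1$). Then
\begin{equation}\label{heat}
\partial_s\varrho=\varrho_{\xi\xi}+\tfrac12\Delta_\perp\varrho-\sigma .
\end{equation}
The function $M=\int\varrho\,dw_\perp$ is a subsolution of the one-dimensional heat equation, and $M\le C\eps$. Since $u^0\le1$ and $u^0$ has Gaussian tails, also $M\le C(1+s)^de^\xi$. Let $L=\ln((2+T)/\eps)$. Apply the maximum principle on $[0,T]\times\{\xi>-K_0L\}$ with $K_0$ large. The Dirichlet heat kernel of a half-line is at most $CT^{-3/2}$ times the product of the distances to the endpoint. We obtain
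\begin{equation}\label{marginal}
M(T,\xi)\le C\eps(1+T)^{-3/2}L(L+\xi_+).
\end{equation}
Using $M\le C(1+T)^de^\xi$ for $\xi\le-K_0L$, we deduce that, at time $T$,
\[
\int\xi_-(\varrho+\sigma)\,dw\le\frac{C\eps L^4}{(1+T)^{3/2}},\qquad\int\xi_+\sigma\,dw\le\frac{C\eps^2L^2}{(1+T)^{3/2}} .
\]
The heat flow preserves the first moment. Therefore the limit in \propref{functional} exists, and
\[
\sqrt\pi\,\Lambda=\int\xi\varrho(0,w)\,dw-\int_0^\infty\!\!\int\xi\sigma\,dw\,ds .
\]
This is $O(\eps\ln^4(2/\eps))$. If $u_0=\eps\chi_B$ with $B\subset\{\xi(0,\cdot)>0\}$, it is at least $c\eps-C\eps^2\ln^2(2/\eps)$. Positivity in general follows by comparison at time $1$, as before.

By Duhamel's formula for (\ref{heat}), the function $\varrho(T,\xi,w_\perp)-\varrho(T,-\xi,w_\perp)$ is the integral, against the signed measure with parts $\varrho(0)$ and $-\sigma$, of the kernel
\[
\big(p_{T-s}(\xi-\xi')-p_{T-s}(\xi+\xi')\big)\,p^\perp_{T-s}(w_\perp-w'_\perp).
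\]
Here $p_s$ and $p^\perp_s$ are the heat kernels of $\partial_\xi^2$ and $\frac12\Delta_\perp$. In $L^1(\xi_+\,d\xi\,dw_\perp)$ this kernel has norm $|\xi'|$. For fixed $(s,\xi',w'_\perp)$, its distance from $(2\sqrt\pi)^{-1}\xi'H(T,\xi)p^\perp_T$ tends to zero. Since $\iint|\xi|\sigma<\infty$ and $\int\xi_-\varrho(T)\,dw\to0$, and since $d\xi\,dw_\perp=\sqrt2\,dw$, dominated convergence gives
\[
\int\big|\varrho(T)-2^{-1/2}\Lambda H(T,\xi)p^\perp_T\big|\,\xi_+\,dw\to0 .
\]
For $\xi>0$, the function $\sqrt2\,e^{2T+\xi}G^0(w)$ is a probability density in $w_\perp$. We have $G^0(w)\sim\mathrm{const}\cdot|w|^{\frac{1-d}2}e^{-\sqrt2|w|}$. So, by Scheff\'e's lemma, the $L^1$ distance from this density to $p^\perp_T$ tends to zero, uniformly for $\xi=O(\sqrt T)$. This proves the limit in the lemma with weight $\xi_+$. The strip $|\xi|\le K\ln T$ contributes $O(T^{-3/2}\ln^4T)$ by (\ref{marginal}), so the weight may be replaced by $(\xi+K\ln T)_+$.
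\qed

\subsection{Test functions}\label{tests}

In this subsection and the next, $\lambda=2$ and $a>1/2$. Fix $b\in(1/2,a)$ and $\delta\in(0,b-1/2)$. By (\ref{Ml}), for smooth $\Phi=\Phi(r,S)$,
\begin{equation}\label{adj}
e^{-S}(\partial_r-\cL)(e^S\Phi)=\Phi_r-(1-D)\Phi_{SS}+(D+q+k)\Phi_S+k\Phi .
\end{equation}
Consider the operator
\[
\cA g=-g''+(\omega-\eta/2)g'-(\gamma-\tfrac12)g,\qquad\eta\ge0 .
\]
Here $\omega=0$; other values will be needed in Section~\ref{proofsharp}. With $p=4$, let
\[
\begin{array}{lll}
g_0=\eta e^{-\eta^2/4},&g_1=\eta(1+\eta)^{-p-1}&\text{if }\lambda_0<2,\\[2pt]
g_0=\int_0^\eta e^{-x^2/4}dx,\quad&g_1=\eta e^{-\eta}&\text{if }\lambda_0=2 .
\end{array}
\]
Then $\cA g_0=0$, and $(\cA-\delta)g_1>0$ at $\eta=0$. If $\lambda_0<2$, then $\eta^p(\cA-\delta)g_1\to p/2-\gamma+\frac12-\delta>0$ at infinity. If $\lambda_0=2$, then $(\cA-\delta)g_1$ is bounded. Hence, for a large constant $M_0$, the function $g_2=M_0\delta g_0+(\cA-\delta)g_1$ is at least $c(1+\eta)^{-p}$ in the first case, and at least $c$ in the second. For $\zeta\ge0$, define
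\[
F^\pm(r,\zeta)=r^{1/2-\gamma}\big[(1\mp M_0r^{-\delta})g_0(\eta)\pm r^{-\delta}g_1(\eta)\big],\qquad\eta=\zeta/\sqrt r .
\]
Then
\begin{equation}\label{margin}
F^\pm_r-F^\pm_{\zeta\zeta}+\omega r^{-1/2}F^\pm_\zeta=\pm r^{-1/2-\gamma-\delta}g_2(\eta).
\end{equation}
Let $N=\gamma+p/2$ and $K=N+d+2$, and put
\[
\phi(r,z)=e^SF,\qquad F=\vartheta(\zeta)F^+(r,\zeta),\qquad\zeta=S(r,z)+K\ln r .
\]
The function $\phi(r,\cdot)$ has compact support. For large $r$ we have $\zeta\le3r$, and so
\begin{equation}\label{Fbounds}
F\le Cr^{-\gamma}\zeta_+,\qquad\text{and}\qquad F\ge cr^{-N}\ \text{ if }\zeta\ge1 .
\end{equation}

\begin{lemma}\label{super}
There is $r_0$ such that the following hold.

(a) For $r\ge r_0$, $(\partial_r-\cL)\phi\ge-Cr^{-K}\chi_{\{0\le\zeta\le1\}}$. The integral of the right-hand side in $z$ is $O(r^{d-K})$.

(b) For $r\ge r_1\ge r_0$ and measurable $f\ge0$,
\begin{equation}\label{star}
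\E_x\min\Big(1,\sum_if(X^{(i)}_r)\Big)\le C_x\Big(r_1^N\int f\phi(r,\cdot)\,dz+r_1^{-1}\Big).
\end{equation}
\end{lemma}
\proof
(a) Where $0\le\zeta\le1$, we have $e^S\le Cr^{-K}$ and $|z|\le Cr$, and the right-hand side of (\ref{adj}) is bounded. Where $\zeta\ge1$, it equals
\begin{equation}\label{split}
r^{-1/2-\gamma-\delta}g_2+kF+DF_{\zeta\zeta}+\big(D+q+k+K/r-\omega r^{-1/2}\big)F_\zeta .
\end{equation}
If $1\le\zeta\le r$, then $|z|\ge cr$. By (\ref{errors}), the last two terms are $O(r^{-\gamma-b}g_2)$, and the first term dominates them.

Let $\zeta\ge r$. If $\lambda_0=2$, the derivatives of $F$ are $O(e^{-\sqrt r/2})$, and the first term again dominates. If $\lambda_0<2$, then $F\asymp r^{1/2-\gamma-\delta}\eta^{-p}$. So the first term is at least $cF/r$, and $|F_\zeta|+|F_{\zeta\zeta}|\le CF/r$. Outside a large fixed ball, the coefficients in the last two terms are small, and the first term dominates. Inside this ball $k\ge c>0$, and the term $kF$ dominates.

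(b) Let $V$ solve (\ref{kpp}) with $V(0)=1-e^{-f}$. The left-hand side of (\ref{star}) is at most $2V(r,x)$. \lemref{pairing}, with $\bar u=0$ and the test function $\phi(r-s,\cdot)$, gives
\[
\int V(r-r_1,z)\phi(r_1,z)\,dz\le\int f\phi(r,\cdot)\,dz+Cr_1^{d+1-K}.
\]
By \propref{eikonal}(c), $V(r,x)\le C_x\int e^{S(r_1,z)}V(r-r_1,z)\,dz$. The set $\{\zeta\le1\}$ contributes $O(r_1^{d-K})$ to the last integral. On its complement we use (\ref{Fbounds}).
\qed

\medskip
When $\lambda_0>2$ we set $\phi=e^S$. Then (\ref{star}) holds with $N=0$, by \propref{eikonal}(c).

\subsection{The initial part of the evolution}

Let $\theta=\min(1/10,1/(2N_0))$ and $s_1=\theta t$. Define the approximate solution
\[
\bar u(s,z)=\Lambda e^{2s}G(z,y)H(s,\xi),\qquad\text{so that}\qquad\bar ue^\xi=\Lambda PH .
\]
It vanishes unless $\ell(y)-\ell(z)\ge2s$, so for large $s$ its support is far from the pole. By (\ref{Ml}) and the equation for $G$,
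\[
e^\xi(\partial_s-\cL+k_*)\bar u=\Lambda P\big[H_s-(1-D)H_{\xi\xi}-(E+D-q-k)H_\xi\big].
\]
Since $P\le C$ on the support of $\bar u$, we obtain
\begin{equation}\label{residual}
e^\xi\big(|(\partial_s-\cL+k_*)\bar u|+\bar u^2\big)\le Cs^{-3/2}P\,\big(e^{-\xi/2}+\cE e^{-\xi^2/8s}\big)\chi_{\{\xi\ge0\}} .
\end{equation}
We use a second test function. With $K_1=2(K+\gamma+1)$ and $\zeta_1=\xi+K_1\ln s$, let
\[
\phi_1(s,z)=e^\xi\vartheta(\zeta_1)F_1(s,\zeta_1),\qquad F_1(s,\zeta)=\Big(1+\frac2\delta s^{-\delta}\Big)\zeta+s^{1/2-\delta}\big(1-e^{-\zeta/\sqrt s}\big).
\]
For $\zeta\ge0$ we have $\zeta\le F_1\le C\zeta$. Since $e^m\asymp t^\gamma$, (\ref{Fbounds}) gives
\begin{equation}\label{junction}
\phi(t-s,\cdot)\le C\phi_1(s,\cdot)\qquad\text{for }t^{3/4}\le s\le\theta t .
\end{equation}

\begin{lemma}\label{first}
As $n\to\infty$, $\int|u-\bar u|\,\phi_1\,dz\big|_{s=s_1}\to0$.
\end{lemma}
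\proof
We apply \lemref{pairing} on $[T,s_1]$, where $T$ is large and fixed. Note that $|y|\sim\sqrt2\,t$.

\emph{The test function.} The first two derivatives of $F_1$ in $\zeta$ are bounded. With $\eta=\zeta/\sqrt s$,
\[
-\partial_sF_1-\partial_\zeta^2F_1\ge s^{-1/2-\delta}\big(\tfrac32\eta+e^{-\eta}\big)\ge s^{-1/2-\delta}.
\]
Where $|z|\ge t/2$, the quantity in (\ref{errors}) is at most $Cs^{-b}$. So (\ref{adj}), with $r=t-s$, shows that $(\partial_s+\cL)\phi_1\le0$ where $|z|\ge t/2$ and $\zeta_1\ge1$. Two regions remain.

Where $0\le\zeta_1\le1$, we have $\bar u=0$ and $|(\partial_s+\cL)\phi_1|\le Ce^\xi\le Cs^{-K_1}$. Use $u\le1$ for $|z-y|\le N_0s$, and (\ref{crude}) elsewhere. The contribution of this region to $\iint|u-\bar u|\sigma$ is then $O(1/T)$.

Where $|z|\le t/2$, we have $|z-y|\ge t/2\ge N_0s$ and $\xi\ge t$. Both $ue^\xi$ and $\bar ue^\xi$ are $O(e^{-t/2})$ there, so this region contributes $o(1)$. The same bound disposes of the term $k_*\bar u$ in the residual $\cR$.

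\emph{The residual.} By \lemref{green}(a), the first term in (\ref{residual}) contributes at most $C\int_T^\infty s^{-3/2}\ln s\,ds$ to $\iint|\cR|\phi_1$. In the second term we integrate in $s$ first. Put $\rho=\ell(y)-\ell(z)$, so that $\xi=\rho-2s$. Then
\begin{equation}\label{timeint}
\int_T^{s_1}s^{-3/2}e^{-\xi^2/8s}(\xi+\ln s)\chi_{\{\xi\ge0\}}\,ds\le C\rho^{-1/2}\chi_{\{\rho\ge2T\}} .
\end{equation}
Indeed, the times $s\le\rho/4$ contribute $O(e^{-c\rho})$, and for the other times $s\asymp\rho$. By \lemref{green}(b), the second term contributes at most $C\sum L^{1/2-b}\le CT^{1/2-b}$, the sum being over dyadic $L\ge T$.

We have shown that
\[
\limsup_n\int|u-\bar u|\phi_1\,dz\Big|_{s=s_1}\le\limsup_n\int|u-\bar u|\phi_1\,dz\Big|_{s=T}+o(1)\qquad\text{as }T\to\infty .
\]
At $s=T$ and $z=y+w$, the integrand is at most $C_Te^{-c|w|}$, by (\ref{crude}) and \lemref{green}(c). So we may let $n\to\infty$ under the integral sign. The limit is at most a constant times the integral in \lemref{match}. It remains to let $T\to\infty$.
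\qed

\subsection{The solution near the origin}

We now return to all three cases. Recall the function $\Xi_r$ from (\ref{defXi}).

\begin{proposition}\label{key}
Suppose that $a>1/2$ or $\lambda_0>2$. Then
\begin{equation}\label{keyform}
\lim_{r\to\infty}\limsup_{n\to\infty}\int\big|u(t-r,z)-\kappa\Lambda\,\Xi_r(z)\big|\,\phi(r,z)\,dz=0 .
\end{equation}
Moreover, $\int\Xi_r\phi(r,\cdot)\,dz\asymp1$ and $\int\Xi_r^2\phi(r,\cdot)\,dz\to0$ as $r\to\infty$.
\end{proposition}
\proof
\emph{The case $\lambda_0<2$.} Here $F\le Cr^{-1}(1+\eta)^{-4}$. For $s=t-r\ge s_1$, let
\[
\hat u(s,z)=\Lambda e^{2s}G(z,y)H(s,S(r,z)).
\]
This is $\bar u$ with the argument $\xi$ shifted by $m=O(\ln t)$. By \lemref{green}(a), $\int|\bar u-\hat u|\phi_1\,dz=O(t^{-1/2}\ln t)$ at $s=s_1$. So \lemref{first} and (\ref{junction}) give
\[
\int|u-\hat u|(s_1,z)\,\phi(t-s_1,z)\,dz\to0 .
\]
Since $e^m\asymp s^{3/2}$ for $s_1\le s\le t$, the computation leading to (\ref{residual}) shows that the residual of $\hat u$ satisfies
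\[
e^S|\cR|\le CP\,(e^{-S/2}+\cE)\chi_{\{S\ge0\}} .
\]
Apply \lemref{pairing} on $[s_1,t-r]$ with the test function $\phi(t-s,\cdot)$. On $\{\zeta\le1\}$ we have $\hat u=0$, so the term with $\sigma$ is $O(1/r)$ by \lemref{super}(a). By \lemref{green}(a) and (\ref{Fbounds}), the term with $e^{-S/2}$ contributes $O(r^{-1/2}\ln r)$. In the term with $\cE$ we integrate in time first:
\[
\int_r^\infty\frac1{r'}\Big(1+\frac{S(r',z)}{\sqrt{r'}}\Big)^{-4}\chi_{\{S(r',z)\ge0\}}\,dr'\le C\max(\ell(z),r)^{-1/2}.
\]
To see this, note that $r'\asymp\ell(z)$ when $r'\le\ell(z)$ and $S\ge0$, while $S\ge r'$ when $r'\ge\ell(z)$. By \lemref{green}(b), this term contributes $O(r^{1/2-b})$. Hence
\[
\limsup_n\int|u-\hat u|(t-r,z)\,\phi(r,z)\,dz\le Cr^{1/2-b}.
\]
For fixed $r$, $\hat u(t-r,\cdot)$ converges locally uniformly to $\kappa\Lambda\vartheta(S)\Xi_r$. The function $h\Psi$ is the limit of $P$, so it satisfies the bounds of \lemref{green}(a). Also $\Xi_r=h\Psi S_+e^{-S}$. By (\ref{Fbounds}), removing the factor $\vartheta(S)$ costs $O(r^{-3/2}\ln r)$, and $\int\Xi_r^2\phi\,dz=O(r^{-3/2}\ln r)$. Finally, $\int\Xi_r\phi\,dz=\int h\Psi S_+F\,dz$ is bounded, by the upper bound on $F$. It is bounded below because $F\ge c/r$ for $\sqrt r\le S\le2\sqrt r$.

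\emph{The case $\lambda_0=2$.} Here $F\le C$ and $e^m\asymp t^{1/2}$. For $s\ge s_1$, let
\[
\hat u=\bar u+\tilde u,\qquad\tilde u(s)=\int_{s_1}^se^{(s-s')\cL}\big[k_*\bar u(s')\big]\,ds' .
\]
Then $(\partial_s-\cL)\hat u=(\partial_s-\cL+k_*)\bar u$. On the support of $k_*$ we have $G(z,y)\le C\psi(y)\psi(z)$ and $\xi(s',z)=2(t-s')-m+O(1)$. Also $H(s',\xi)\le Ct^{-1}e^{-\xi^2/8t}$. Since $e^{s\cL}\psi=e^{2s}\psi$, it follows that
\[
\tilde u(t-r,\cdot)\le Ce^{2(t-r)}\psi(y)t^{-1/2}\psi\le Ce^{-2r}\psi .
\]
Apply \lemref{pairing} on $[s_1,t-r]$ as before. The initial term tends to zero by \lemref{first} and (\ref{junction}). The term with $\sigma$ is $O(1/r)$, since $\hat u$ is bounded on $\{\zeta\le1\}$. The part $\tilde u^2$ of the residual contributes $O(e^{-2r})$. By (\ref{Fbounds}) and \lemref{green}(a), the first term in (\ref{residual}) contributes at most $Ct^{-1}\int_1^tr'^{-1/2}\ln t\,dr'\to0$. Integrating in time first and using \lemref{green}(b), we see that the second term contributes at most $Ct^{-1}\cdot t^{1/2}\cdot t^{1-b}\to0$.

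It remains to find the limit of $\hat u(t-r,\cdot)$ for fixed $r$. Since $m\to\infty$, $\bar u(t-r,\cdot)$ vanishes on the support of $\phi(r,\cdot)$ for large $n$. By the spectral gap, $e^{\tau(\cL-2)}g=\langle g,\psi\rangle\psi+O(e^{-c\tau}\|g\|_{L^2})$ in $L^2$. We also have $\|k_*G(\cdot,y)H\|_{L^2}\le C\psi(y)/t$. Hence, in $L^2$,
\[
e^{-2(t-r)}\tilde u(t-r)=\Lambda\psi\int k_*(z)G(z,y)\psi(z)\int_{s_1}^{t-r}H(s',\xi(s',z))\,ds'\,dz+O(\psi(y)/t).
\]
The inner integral is asymptotic to $\frac12\int_0^\infty H(t,\xi)\,d\xi\sim t^{-1/2}$. By (\ref{Pid}) with $g=1$, $\int k_*G(\cdot,y)\psi\,dz=\psi(y)$. So $\tilde u(t-r)\to\kappa\Lambda e^{-2r}\psi$, which proves (\ref{keyform}). The other two claims follow from $\Xi_r\phi=\psi^2F$, since $F$ is bounded and tends pointwise to $g_0(\infty)>0$.

\emph{The case $\lambda_0>2$.} The diffusion with generator $\cM=\frac12\Delta-\langle\nabla\ell,\nabla\rangle$ has transition density $e^{-\lambda s}\rho_1(s,z,z')\psi(z')/\psi(z)$. By the spectral gap, this density converges to $\psi^2$ in $L^1(dz')$ as $s\to\infty$, locally uniformly in $z$. The function $\varrho=ue^\xi$ evolves as the density of this diffusion killed at rate $\alpha u$. Let $\varrho^T(s)$, $s\ge T$, be the evolution without killing that starts from $\varrho(T)$. Then $\varrho\le\varrho^T\le\varrho^0$.

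By \propref{eikonal}(b), $\cM\ell\to-\mu^2$ at infinity, and $\mu^2=2\lambda-2>\lambda$. Fix $\lambda'\in(\lambda,\mu^2)$. For small $\varsigma>0$ we have $\cM e^{\varsigma\ell}\le-\varsigma\lambda'e^{\varsigma\ell}+C$, and so
\begin{equation}\label{lyap}
\int\varrho^0(s)e^{\varsigma\ell}\,dz\le Ce^{\varsigma(\ell(y)-\lambda's)}+C .
\end{equation}
By (\ref{crude}), $u\le Ce^{-\varsigma\xi}$, and $\ell(y)=\lambda t+O(1)$. Hence $\int\alpha u\varrho\,dz\le Ce^{-cs}+Ce^{-c(t-s)}$, and
\[
\|\varrho^T(t-r)-\varrho(t-r)\|_{L^1}\le Ce^{-cT}+Ce^{-cr}.
\]
By (\ref{lyap}), the measures $\varrho^T(\lambda t/\lambda')\,dz$ are tight, and the time remaining until $t-r$ tends to infinity. By (\ref{crude}), their mass $\int\varrho(T)\,dz$ converges to $\int u^0(T)J_T\,dw$. So $\varrho^T(t-r)\to\psi^2\int u^0(T)J_T\,dw$ in $L^1$. Letting $T\to\infty$, we get
\[
\limsup_n\|\varrho(t-r)-\Lambda\psi^2\|_{L^1}\le Ce^{-cr}.
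\]
Since $u(t-r)\phi(r)=e^m\varrho(t-r)$, $e^m\to\kappa$ and $\Xi_r\phi=\psi^2$, all the claims follow.
\qed

\section{Proofs of the main results}\label{proofmain}

\subsection{Proof of \propref{martingale} and \thmref{mainresult}}

We keep the setting of Section~\ref{asympt}. Every limit $h$ arises from a sequence of the kind considered there: pass to a subsequence along which $\dot y_n$ converges, and choose $t_n$ with $\kappa(t_n,y_n)=1$.

Let $Y_n=\prod_i(1-u_0(X^{(i)}_{t_n}-y_n))$. By the branching property,
\[
\E_x[Y_n\mid\cF_r]=\prod_i\big(1-u(t-r,X^{(i)}_r)\big).
\]
We have $|1-u-e^{-z}|\le|u-z|+z^2$ for $z\ge0$. Therefore
\[
\big|\E_x[Y_n\mid\cF_r]-e^{-\kappa\Lambda Z_r}\big|\le\min\Big(1,\sum_if(X^{(i)}_r)\Big),\qquad f=|u(t-r,\cdot)-\kappa\Lambda\Xi_r|+(\kappa\Lambda\Xi_r)^2 .
\]
Apply (\ref{star}) and \propref{key}, letting $n$, $r$ and $r_1$ tend to infinity in this order. We obtain
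\begin{equation}\label{cond}
\lim_{r\to\infty}\limsup_{n\to\infty}\E_x\big|\E_x[Y_n\mid\cF_r]-e^{-\kappa\Lambda Z_r}\big|=0 .
\end{equation}

Let $Y_\infty$ be any weak limit point of $Y_n$ in $L^2(\cF_\infty,\P_x)$. The $L^1$ norm is weakly lower semicontinuous, so (\ref{cond}) gives $\E_x|\E_x[Y_\infty\mid\cF_r]-e^{-\kappa\Lambda Z_r}|\to0$. Thus $e^{-\kappa\Lambda Z_r}\to Y_\infty$ in $L^1$. Since $\Lambda>0$, $Z_r$ converges in probability to a limit $Z\in[0,\infty]$, and $Y_\infty=e^{-\kappa\Lambda Z}$. The limit point is therefore unique, which proves (\ref{mainform}).

Next apply (\ref{star}) to $f=\eps\Xi_r$. Since $\int\Xi_r\phi\,dz$ is bounded, $\E_x\min(1,\eps Z)\le C_x(r_1^N\eps+r_1^{-1})$ for all $\eps$ and all large $r_1$. Hence $Z<\infty$ almost surely. Taking $u_0=1-e^{-f}$ in (\ref{mainform}) now gives the convergence of the point processes.

Replacing $t_n$ by $t_n+\tau$ multiplies $\kappa$ by $e^{\lambda\tau}$. So (\ref{mainform}) and parabolic regularity show that $u(t+\tau,x)$ converges locally uniformly to
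\begin{equation}\label{entire}
V(\tau,x)=1-\E_x\exp\{-\kappa e^{\lambda\tau}\Lambda Z\},
\end{equation}
and that $V$ solves (\ref{kpp}) for all $\tau\in\R$. By \propref{key}, $\int V(-r,z)\phi(r,z)\,dz\ge c>0$ for large $r$, so $V\not\equiv0$. Letting $\tau\to\infty$ and using \lemref{hair}, we get $\P_x(Z>0)=Q(x)$. Since $Z=0$ on the event of extinction, the proof is complete.
\qed

\subsection{Proof of \thmref{location}}\label{proofloc}

Take $u_0=\chi_U$, and let $u_n$ be the solution with initial data $\chi_{U_{y_n}}$. Then $u_n(t,x)=\P(n^x_t(U_{y_n})>0)$. We use only the following property.

\begin{itemize}
\item[$(*)$] If $t_n\to\infty$ and $\kappa(t_n,y_n)=1$, then no locally uniform limit $V(\tau,x)$ of a subsequence of $u_n(t_n+\tau,x)$ is identically equal to $0$ or to $Q$.
\end{itemize}

It follows from (\ref{entire}) and \propref{martingale}, after passing to a further subsequence. Any such limit satisfies $0\le V\le Q$. By $(*)$, the strong maximum principle and uniqueness, $0<V<Q$ everywhere.

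Now consider an arbitrary sequence. Passing to a subsequence, assume that $\kappa(t_n,y_n)\to\kappa\in[0,\infty]$ and $u_n(t_n,x)\to l\in[0,Q(x)]$. We must show that $l=0$, $0<l<Q(x)$ or $l=Q(x)$ according as $\kappa=0$, $0<\kappa<\infty$ or $\kappa=\infty$.

If $y_n$ has a bounded subsequence, then $\kappa=\infty$, and $l=Q(x)$ by \lemref{hair}. Otherwise, choose $t'_n\to\infty$ with $\kappa(t'_n,y_n)=1$. Then $t_n-t'_n\to\lambda^{-1}\ln\kappa$. Let $V$ be a limit of $u_n(t'_n+\tau,x)$ along a subsequence. If $0<\kappa<\infty$, then $l$ is a value of $V(\cdot,x)$, and so $0<l<Q(x)$. If $\kappa=\infty$, then $u_n(t'_n,\cdot)\ge c>0$ on a fixed ball, and $l=Q(x)$ by \lemref{hair} and comparison. If $\kappa=0$ and $l>0$, then $u_n(t_n+1,\cdot)\ge c>0$ on a fixed ball, by Harnack's inequality. \lemref{hair} then gives $V(0,x)=Q(x)$, a contradiction.

The inclusions for $A^x_t$ follow by applying the first statement to a sequence that violates them.
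\qed

\subsection{Proof of \thmref{sharp}}\label{proofsharp}

Let $\gamma=1+\nu(c_0)$ and $\omega=2^{3/4}c_0$. By Section~\ref{proofloc}, it suffices to verify $(*)$. We may assume that $\dot y_n\to\bu$, and we use the notation of Section~\ref{asympt}, with $m=\gamma\ln t$. The results of Section~\ref{eqs} and \lemref{match} hold with $a=1/2$.

\emph{The drift.} The function $\ell$ is radial; write $\rho=|z|$. By (\ref{Ml}), the bounded function $j=\ell'-\sqrt{2(1-q)}$ satisfies, for large $\rho$,
\[
j'=\big(\ell'+\sqrt{2(1-q)}\big)j+O(1/\rho).
\]
The coefficient of $j$ tends to $2\sqrt2$, so $j=O(1/\rho)$ and $D=q+O(1/\rho)$. For $|S|\le r$ we have $\rho\asymp r$ and $\rho=\sqrt2\,r+O(\sqrt r+|S|)$. Hence
\begin{equation}\label{drift}
D=O(r^{-1/2}),\qquad D+q+k=\omega r^{-1/2}+O\big(r^{-1}(1+|S|/\sqrt r)\big)\qquad\text{for }|S|\le r .
\end{equation}

\emph{Test functions.} Let $e_0>0$ be the eigenfunction corresponding to $\nu(c_0)$. It is a Hermite function, and it grows polynomially together with its derivatives. Put
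\[
g_0(\eta)=e_0(\eta-2\omega)\,e^{-(\eta-2\omega)^2/4}.
\]
Then $\cA g_0=0$, $g_0(0)=0$ and $g_0'(0)>0$. Take $\delta=1/20$ and $g_1=\eta(1+\eta)^{-p-1}$, with $p$ so large that $2(p+1)+\omega>0$ and $p>2\gamma$. As in Section~\ref{tests}, $g_2\ge c(1+\eta)^{-p}$. Define $F^\pm$, $N$, $K$, $\phi$ and $\phi_1$ by the same formulas. By (\ref{drift}), the last two terms in (\ref{split}) are $O(r^{-1-\gamma}g_2)$ for $1\le\zeta\le r$. The case $\zeta\ge r$ is unchanged. So \lemref{super}(a) remains valid, as do (\ref{Fbounds}) and (\ref{junction}).

We also need a subsolution. Let $\zeta^-=S-(N+2)\ln r$, and put $\phi^-=e^S(F^-(r,\zeta^-))_+$ for $\zeta^->0$, and $\phi^-=0$ otherwise. On the support of $\phi^-$ we have $\zeta^-\le C\sqrt{r\ln r}$, so (\ref{drift}) applies and $k=O(e^{-r})$. By (\ref{adj}) and (\ref{margin}), $(\partial_r-\cL)\phi^-\le0$ for $r\ge r_0$, after increasing $r_0$. This holds in the sense of distributions, since taking the positive part preserves subsolutions.

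\emph{The initial part.} \lemref{first} holds with $s_1=t^{3/4}$ and $b=3/5$. Indeed, for $|z|\ge t/2$ and $s\le s_1$, the quantity in (\ref{errors}) is at most $Ct^{-9/20}\le Cs^{-3/5}$. In (\ref{timeint}), the points with $\ell(y)-\ell(z)\ge4s_1$ have exponentially small weight, and there $\cE\le C$ suffices. So \lemref{green}(b) is needed only on the sets $\{L\le\ell(y)-\ell\le2L\}$ with $L\le4s_1$. Near these sets $|q|\le Ct^{-1/2}\le CL^{-2/3}$, and the proof of \lemref{green}(b) applies with $a=2/3$.

\emph{The limit is not $Q$.} By \lemref{green}(a), $\int\bar u\phi_1\,dz\le C$ at $s=s_1$. So \lemref{first}, (\ref{junction}) and \lemref{pairing} (with $\bar u=0$) give
\begin{equation}\label{upper}
\int u(t-r,z)\phi(r,z)\,dz\le C,\qquad r_0\le r\le t-s_1 .
\end{equation}
Since $\int Q\phi(r,\cdot)\,dz\to\infty$ as $r\to\infty$, we conclude that $V\not\equiv Q$.

\emph{The limit is not $0$.} By (\ref{upper}) and (\ref{Fbounds}), $\int u(t-r,z)e^S\,dz\le Cr^N$. \propref{eikonal}(c) with $s=1$ then gives
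\[
u(t-r,z)\le Cr^Ne^{-S},\qquad r_0\le r\le t-s_1-1 .
\]
Thus $u\le Cr^{-2}$ on the support of $\phi^-$ for these $r$. For the remaining unit of time we use $u\le1$. Since
\[
\frac d{dr}\int u(t-r)\phi^-(r)\,dz\le\int\alpha u^2(t-r)\phi^-(r)\,dz ,
\]
Gronwall's inequality yields
\[
\int u(t-r_0,z)\phi^-(r_0,z)\,dz\ge c\int u(s_1,z)\phi^-(t-s_1,z)\,dz .
\]
On the set $\{\sqrt{s_1}\le\xi(s_1,z)\le2\sqrt{s_1}\}$ we have
\[
\phi^-(t-s_1,\cdot)\ge ce^mt^{-\gamma}\xi e^\xi\ge c\,\phi_1(s_1,\cdot).
\]
By the lower bound in \lemref{green}(a), the integral of $\bar u\phi_1$ over this set is at least $c>0$. By \lemref{first}, the same is true of $u\phi_1$ for large $n$. The function $\phi^-(r_0,\cdot)$ has compact support, so $V\not\equiv0$. This proves $(*)$.
\qed

\begin{thebibliography}{99}

\bibitem{ABBS} E. A\"id\'ekon, J. Berestycki, \'E. Brunet, Z. Shi, Branching Brownian motion seen from its tip, \emph{Probab. Theory Related Fields} 157 (2013), 405--451.

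\bibitem{ABK} L.-P. Arguin, A. Bovier, N. Kistler, The extremal process of branching Brownian motion, \emph{Probab. Theory Related Fields} 157 (2013), 535--574.

\bibitem{BHR} H. Berestycki, F. Hamel, L. Rossi, Liouville-type results for semilinear elliptic equations in unbounded domains, \emph{Ann. Mat. Pura Appl.} 186 (2007), 469--507.

\bibitem{BBD} J. Berestycki, \'E. Brunet, B. Derrida, A new approach to computing the asymptotics of the position of Fisher-KPP fronts, \emph{Europhys. Lett.} 122 (2018), 10001.

\bibitem{BKLMZ} J. Berestycki, Y. H. Kim, E. Lubetzky, B. Mallein, O. Zeitouni, The extremal point process of branching Brownian motion in $\R^d$, \emph{Ann. Probab.} 52 (2024), 955--982.

\bibitem{BH} A. Bovier, L. Hartung, From 1 to 6: a finer analysis of perturbed branching Brownian motion, \emph{Comm. Pure Appl. Math.} 73 (2020), 1490--1525.

\bibitem{Bram} M. Bramson, Convergence of solutions of the Kolmogorov equation to travelling waves, \emph{Mem. Amer. Math. Soc.} 44 (1983), no. 285.

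\bibitem{Bre} L. Breiman, First exit times from a square root boundary, \emph{Proc. Fifth Berkeley Sympos. Math. Statist. Probab.}, Vol. II, Part 2 (1967), 9--16.

\bibitem{CEG} M. G. Crandall, L. C. Evans, R. F. Gariepy, Optimal Lipschitz extensions and the infinity Laplacian, \emph{Calc. Var. Partial Differential Equations} 13 (2001), 123--139.

\bibitem{Duc} A. Ducrot, On the large time behaviour of the multi-dimensional Fisher--KPP equation with compactly supported initial data, \emph{Nonlinearity} 28 (2015), 1043--1076.

\bibitem{Gar} J. G\"artner, Location of wave fronts for the multi-dimensional K-P-P equation and Brownian first exit densities, \emph{Math. Nachr.} 105 (1982), 317--351.

\bibitem{HNRR} F. Hamel, J. Nolen, J.-M. Roquejoffre, L. Ryzhik, A short proof of the logarithmic Bramson correction in Fisher--KPP equations, \emph{Netw. Heterog. Media} 8 (2013), 275--289.

\bibitem{HH} P. Hanigk, L. Hartung, Branching Brownian motion with increased branching rate on the half-line, arXiv:2612.22700.

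\bibitem{HW} P. Hartman, A. Wintner, Asymptotic integrations of linear differential equations, \emph{Amer. J. Math.} 77 (1955), 45--86.

\bibitem{HK} P. Hebbar, L. Koralov, Distribution of particles near the front in supercritical branching Brownian motion with compactly supported branching, arXiv:2601.10833.

\bibitem{Kab} Z. Kabluchko, Persistence and equilibria of branching populations with exponential intensity, \emph{J. Appl. Probab.} 49 (2012), 226--244.

\bibitem{Kal} O. Kallenberg, \emph{Random Measures, Theory and Applications}, Springer, 2017.

\bibitem{LS87} S. Lalley, T. Sellke, A conditional limit theorem for the frontier of a branching Brownian motion, \emph{Ann. Probab.} 15 (1987), 1052--1061.

\bibitem{LS88} S. Lalley, T. Sellke, Traveling waves in inhomogeneous branching Brownian motions. I, \emph{Ann. Probab.} 16 (1988), 1051--1062.

\bibitem{LS89} S. Lalley, T. Sellke, Travelling waves in inhomogeneous branching Brownian motions. II, \emph{Ann. Probab.} 17 (1989), 116--127.

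\bibitem{LTZ} E. Lubetzky, C. Thornett, O. Zeitouni, Maximum of branching Brownian motion in a periodic environment, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 58 (2022), 2065--2093.

\bibitem{McK} H. P. McKean, Application of Brownian motion to the equation of Kolmogorov--Petrovskii--Piskunov, \emph{Comm. Pure Appl. Math.} 28 (1975), 323--331.

\bibitem{NS} Y. Nishimori, Y. Shiozawa, Limiting distributions for the maximal displacement of branching Brownian motions, \emph{J. Math. Soc. Japan} 74 (2022), 177--216.

\bibitem{NRR} J. Nolen, J.-M. Roquejoffre, L. Ryzhik, Convergence to a single wave in the Fisher--KPP equation, \emph{Chinese Ann. Math. Ser. B} 38 (2017), 629--646.

\bibitem{RRR} J.-M. Roquejoffre, L. Rossi, V. Roussier-Michon, Sharp large time behaviour in $N$-dimensional Fisher--KPP equations, \emph{Discrete Contin. Dyn. Syst.} 39 (2019), 7265--7290.

\bibitem{SBM} R. Stasi\'nski, J. Berestycki, B. Mallein, Derivative martingale of the branching Brownian motion in dimension $d\ge1$, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57 (2021), 1786--1810.

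\end{thebibliography}

\end{document}
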